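\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\T{\mathbb{T}} \def\HH{\mathbb{H}}
\def\m{\mathfrak{m}} \def\E{\mathcal{E}} \def\OO{\mathcal{O}}
\def\la{\langle} \def\ra{\rangle} \def\Id{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Split tangent bundles on locally conformally Kähler manifolds with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville proved that a compact complex surface with split tangent bundle is either covered by a product or is a Hopf surface. We study this alternative for locally conformally Kähler (LCK) manifolds of higher dimension. We prove that a compact LCK manifold with potential, for instance a Vaisman manifold, whose holomorphic tangent bundle splits is a Hopf manifold. The summands are not assumed to be integrable or orthogonal. This follows from a local result: a normal quasi-homogeneous isolated singularity with decomposable tangent sheaf is a quotient singularity. We also determine the splittings on Kato manifolds and on LCK Oeljeklaus--Toma manifolds.
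\end{abstract}

\maketitle

\section{Introduction}

The tangent bundle of a complex manifold $M$ is called \emph{split} if it is the direct sum $F_1\oplus F_2$ of two holomorphic subbundles of positive rank. Beauville \cite{bea} conjectured that if $M$ is compact Kähler and both summands are integrable, then the splitting comes from a product decomposition of the universal cover $\tilde M$. After partial results in \cite{bea,bpt,dru}, among others, this was proved in a recent preprint of OpenAI \cite{oai}. Singular Fano varieties are treated by Höring \cite{hor}.

The Kähler hypothesis cannot be dropped. A diagonal Hopf manifold has split tangent bundle, and its universal cover $\C^n\setminus\{0\}$ is not a product \cite[2.1]{bea}. In dimension two, Beauville showed that Hopf surfaces are the only exceptions \cite[Theorem C]{bea}. His proof relies on the classification of surfaces.

Diagonal Hopf manifolds are \emph{locally conformally Kähler} (LCK): their universal cover has a Kähler metric for which the deck transformations are homotheties. It is therefore natural to ask whether the alternative ``product or Hopf'' holds for LCK manifolds in every dimension. For splittings which are parallel for the Kähler metric, the answer is known. A Riemannian cone over a compact manifold is flat or irreducible by Gallot \cite{gal}, and the general case is covered by the theorems of Fried \cite{fri} and Kourganoff \cite{kou}. A holomorphic splitting, however, need not be parallel for any metric.

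The LCK manifolds closest to Hopf manifolds are those \emph{with potential}. In dimension at least three they are, as complex manifolds, the submanifolds of linear Hopf manifolds \cite{ov1,ov3}, and they include all Vaisman manifolds. This is the class in which further exceptions would first be expected, and we consider the following question.

\begin{prob}\label{problem}
Determine the compact LCK manifolds with potential, of complex dimension $n\ge 3$, whose tangent bundle is split.
\end{prob}

We show in Theorem \ref{potential} that they are all Hopf manifolds. No integrability is required, and Example \ref{contact} shows that non-integrable splittings do occur. When the summands are integrable, the universal cover is a product with one point removed.

The proof takes place on an infinite cyclic cover of $M$, which is an affine cone with its vertex removed. We prove in Theorem \ref{cone} that a cone with an isolated singularity, whose tangent bundle splits near the vertex, is the quotient of $\C^n$ by a finite group. There is no assumption on the canonical class or on the type of the singularity. For $n=2$ this follows from the work of Yoshino--Kawamoto \cite{yk} and Martsinkovsky \cite{mar} on the fundamental module. In higher dimension, Hochster's graded Zariski--Lipman theorem \cite{hoc} treats the extreme case where the tangent sheaf is free. Theorem \ref{cone} also gives a holomorphic version of Gallot's theorem for Kähler cones (Corollary \ref{gallot}).

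The idea is to project the Euler vector field of the cone onto the two summands. Since the splitting is given by an idempotent, the projections generate, up to nilpotent terms, two commuting $\C^*$-actions with only two families of one-dimensional orbits. A trace formula, obtained by integration over the cone, bounds the dimensions of these families. The resulting map from the cone to a product has an invariant Jacobian, which is constant by compactness. The study of polarized varieties through an auxiliary $\C^*$-action is classical, see \cite{bb,wah}.

At the end of the paper we treat two other main sources of LCK manifolds, Kato manifolds and Oeljeklaus--Toma manifolds, as well as modifications over finitely many points. The results are collected in Theorem \ref{final}. We do not prove the alternative for an arbitrary compact LCK manifold, and to our knowledge this remains open.

\section{Preliminaries}

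\subsection{Split tangent bundles}
All manifolds are connected, and $TM$ denotes the holomorphic tangent bundle. A splitting $TM=F_1\oplus F_2$ is the same as a holomorphic endomorphism $P$ of $TM$ with $P^2=P$ and $P\neq0,\Id$. Here $F_1=\operatorname{im}P$ and $F_2=\ker P$. By the theorem of Hartogs, in dimension at least two a splitting extends across an isolated point, and from a spherical shell to the ball it bounds.

A \emph{contraction} of a complex space is an automorphism whose iterates converge to a point, uniformly on compact sets. A \emph{Hopf manifold} is a compact complex manifold with universal cover $\C^n\setminus\{0\}$, $n\geq2$, whose deck group has a subgroup of finite index generated by a contraction of $\C^n$.

\subsection{Cones}

\begin{defn}
A \emph{cone} is a normal affine variety $X=\operatorname{Spec}R$ of positive dimension, with a grading $R=\bigoplus_{k\ge0}R_k$ such that $R_0=\C$ and $X^*:=X\setminus\{o\}$ is smooth. Here the \emph{vertex} $o$ is the point defined by $\m:=\bigoplus_{k>0}R_k$.
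\end{defn}

The grading defines an action $x\mapsto t\cdot x$ of $\C^*$, whose generator is the \emph{Euler field} $\xi$. Thus $\xi f=kf$ for $f\in R_k$. If $\dim X\geq 2$, then by normality the regular vector fields on $X^*$ are the derivations of $R$.

The graded automorphisms of $R$ form a linear algebraic group, whose Lie algebra consists of the derivations of degree zero. We fix a maximal torus $\T$ of this group. It contains the image of $\C^*$, which is central. We write $R=\bigoplus_wR_w$ for the decomposition into weight spaces of $\T$, so that $\eta f=\la w,\eta\ra f$ for $\eta\in\operatorname{Lie}\T$ and $f\in R_w$. The number $\la w,\xi\ra$ is the degree, and it is positive for each non-zero weight of $R$.

The identity component of the centralizer of $\T$ is the product of $\T$ with a unipotent group \cite[\S12]{bor}. Hence every $\T$-invariant derivation of $R$ can be written
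\begin{equation}\label{jordan}
s+\nu,\qquad s\in\operatorname{Lie}\T,
\end{equation}
where the derivation $\nu$ preserves each $R_w$ and is nilpotent on it.

\subsection{LCK manifolds with potential}
An LCK manifold has a \emph{potential} if the Kähler form on its universal cover is $i\partial\bar\partial\varphi$, for a positive function $\varphi$ which the deck transformations multiply by constants. We only use the following structure theorem.

\begin{thm}[Ornea--Verbitsky \cite{ov1,ov2}, see also \cite{ov3}]\label{ov}
Let $M$ be a compact LCK manifold with potential of dimension $n\ge3$. Then there are a cone $X$ and a holomorphic contraction $\gamma$ of $X$ to its vertex such that $M$ is biholomorphic to $X^*/\la\gamma\ra$.
\end{thm}

\section{Cones with split tangent bundle}

The goal of this section is the following result.

\begin{thm}\label{cone}
Let $X$ be a cone of dimension $n\ge2$. The tangent bundle of $X^*$ has a holomorphic splitting on some punctured neighbourhood of $o$ if and only if $X\cong\C^n/G$, where $G\subset\mathrm{GL}_n(\C)$ is a finite group which acts freely on $\C^n\setminus\{0\}$ and reducibly on $\C^n$.
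\end{thm}

A $G$-invariant decomposition of $\C^n$ clearly gives a splitting on the quotient. The converse occupies the rest of the section.

\subsection{Invariant splittings}
We first replace the given splitting by an invariant one. This is an equivariant form of a standard fact about graded modules, cf. \cite{gg}.

\begin{lem}\label{inv}
If $\dim X\geq 2$ and $TX^*$ splits on a punctured neighbourhood of $o$, then $TX^*$ has a $\T$-invariant algebraic splitting.
\end{lem}

\begin{proof}
Let $\E$ be the endomorphism algebra of the $R$-module $\operatorname{Der}R$. It is a finitely generated reflexive $R$-module with a rational action of $\T$, and it restricts to $\operatorname{End}TX^*$ on $X^*$. Its invariant part $\E^\T$ has degree zero, so it is finite-dimensional.

Since $X$ is normal and $\E$ is reflexive, the given idempotent $P_0$ extends across $o$ to an element of the analytic stalk $\E_o$. If $P_0\in\m\E_o$, then $P_0=P_0^k\in\m^k\E_o$ for all $k$, and so $P_0=0$. The same holds for $\Id-P_0$. The finite-dimensional algebra $\E_o/\m\E_o=\E/\m\E$ therefore has an idempotent different from $0$ and $1$. So does its quotient $S$ by the radical.

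The algebra $S$ is thus a product of matrix algebras different from $\C$, and the connected group $\T$ preserves each factor. If there are several factors, the unit of one of them is a non-trivial invariant idempotent. If $S$ is a single matrix algebra, of size $k\ge2$, then $\T$ acts through a torus of $\mathrm{PGL}_k(\C)$ and fixes a projection of rank one. In both cases we obtain an idempotent $e\in S^\T\setminus\{0,1\}$.

As $\T$ is reductive, $e$ lifts to some $Q\in\E^\T$. Let $P\in\C[Q]$ be the spectral projection of $Q$ for the eigenvalue $1$. It is an invariant idempotent with image $e$ in $S$, so $P\neq0,\Id$.
\end{proof}

\subsection{A trace formula}
The next lemma uses Gaussian integrals on Kähler cones, of the kind that appear in \cite{msy}. The potential is of the type used in \cite{go}.

\begin{lem}\label{trace}
Let $Y$ be a cone of dimension $m\geq1$, and let $Q$ be a $\C^*$-invariant holomorphic endomorphism of $TY^*$ with $Q^2=Q$. Assume that $Q\xi$ is given by a derivation $\nu$ of degree zero which is nilpotent on each graded piece of $\OO(Y)$. Then $Q=0$.
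\end{lem}

\begin{proof}
Fix $\varepsilon>0$. Choose $K$ such that the functions of degrees $1,\dots,K$ generate $\OO(Y)$. In each of these degrees we rescale a Jordan basis so that the matrix of $\nu$ has operator norm at most $\varepsilon$. We obtain functions $z_1,\dots,z_N$, of degrees $d_j\ge1$, which embed $Y$ in $\C^N$. Define a smooth function $\rho>0$ on $\C^N\setminus\{0\}$ by
\begin{equation}\label{rho}
\sum_j|z_j|^2\rho^{-d_j}=1.
\end{equation}
Then $\rho(t\cdot z)=|t|^2\rho(z)$, so $\xi\rho=\rho$ for $\xi=\sum d_jz_j\partial_j$. Applying $\bar\partial$ gives
\begin{equation}\label{grad}
\rho_{j\bar k}\,\xi^j=\rho_{\bar k}.
\end{equation}
Hence, for the Hermitian form $(\rho_{j\bar k})$, the vector $\xi$ has square norm $\rho$ and is orthogonal to $\ker\partial\rho$. The form is positive on $\ker\partial\rho$, because the level sets of $\rho$ are ellipsoids. So $\omega:=i\partial\bar\partial\rho$ is a Kähler form. We restrict it to $Y^*$ and denote its metric by $g$. Since $\xi$ is tangent to $Y^*$, relation \eqref{grad} also holds in local coordinates on $Y^*$.

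Differentiating \eqref{rho} along $\nu$ yields
$$\sum_j\bar z_j\,(\nu z_j)\,\rho^{-d_j}=\frac{\nu\rho}{\rho}\sum_jd_j|z_j|^2\rho^{-d_j}.$$
As $\nu$ preserves degrees, the left-hand side has modulus at most $\varepsilon$. The last sum is at least $1$. Therefore
\begin{equation}\label{small}
|\nu\rho|\le\varepsilon\rho.
\end{equation}

Consider the $(1,0)$-form $\beta:=\partial\rho\circ Q$ on $Y^*$, and let $r$ be the rank of $Q$. Since $Q$ is holomorphic, $\partial_{\bar k}\beta_j=g_{l\bar k}Q^l_j$. Together with \eqref{grad} this gives
$$g^{j\bar k}\partial_{\bar k}(e^{-\rho}\beta_j)=e^{-\rho}\big(\operatorname{tr}Q-\beta(\xi)\big)=e^{-\rho}\big(r-(Q\xi)\rho\big).$$
The left-hand side, multiplied by $\omega^m$, is a constant multiple of $d(e^{-\rho}\beta\wedge\omega^{m-1})$. By homogeneity, the integral of $e^{-\rho}\beta\wedge\omega^{m-1}$ over the compact hypersurface $\{\rho=c\}$ is proportional to $c^me^{-c}$. This tends to zero as $c\to0$ and as $c\to\infty$. By Stokes' theorem,
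\begin{equation}\label{stokes}
r\int_{Y^*}e^{-\rho}\omega^m=\int_{Y^*}(Q\xi)\rho\; e^{-\rho}\omega^m .
\end{equation}
The same computation for the identity endomorphism gives $m\int e^{-\rho}\omega^m=\int\rho\, e^{-\rho}\omega^m$. Now \eqref{small} and \eqref{stokes} imply $r\le\varepsilon m$. Since $\varepsilon$ is arbitrary, $r=0$.
\end{proof}

\subsection{The two projections of the Euler field}
From now on $X$ has dimension $n\ge2$, and $TX^*=F_1\oplus F_2$ is a $\T$-invariant splitting given by Lemma \ref{inv}. We denote its idempotent by $P$ and the ranks of $F_1,F_2$ by $a,b\geq1$. The vector field $P\xi$ is $\T$-invariant, so by \eqref{jordan}
\begin{equation}\label{proj}
P\xi=s_1+\nu,\qquad(\Id-P)\xi=s_2-\nu,
\end{equation}
with $s_1,s_2\in\operatorname{Lie}\T$, $s_1+s_2=\xi$ and $\nu$ nilpotent on each weight space.

For $x\in X^*$, let $\Sigma_x$ be the convex cone spanned by the weights $w$ such that some element of $R_w$ does not vanish at $x$. It is a non-zero rational polyhedral cone. It contains no line, so it is spanned by its extremal rays.

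\begin{lem}\label{rays}
If a weight $w$ spans an extremal ray of some $\Sigma_x$, then $\la w,s_1\ra=0$ or $\la w,s_2\ra=0$.
\end{lem}

\begin{proof}
Let $Z\subset X$ be the common zero set of the spaces $R_{w'}$ with $w'\notin\R_{\geq0}w$. Choose a one-parameter subgroup $\lambda$ of $\T$ which is non-negative on $\Sigma_x$ and vanishes there exactly on the given ray. Then $\lim_{t\to0}\lambda(t)x$ exists and belongs to $Z\setminus\{o\}$.

Put $c:=\la w,s_1\ra/\la w,\xi\ra$. For $f\in R_{w'}$, the function $(s_1-c\xi)f$ is zero if $w'$ lies on the ray, and it vanishes on $Z$ otherwise. Thus $s_1=c\xi$ at every point of $Z$.

The flow of $\nu$ is an algebraic action of the additive group which commutes with $\C^*$ and preserves $Z$. By Borel's fixed point theorem, it fixes a point of the projective variety $(Z\setminus\{o\})/\C^*$. So there are $y\in Z\setminus\{o\}$ and $\kappa\in\C$ with $\nu(y)=\kappa\,\xi(y)$. Take $f\in R_k$, $k>0$, with $f(y)\ne0$. Then $(\nu^jf)(y)=(\kappa k)^jf(y)$ for all $j$, and nilpotency forces $\kappa=0$.

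By \eqref{proj} we get $P\xi=c\,\xi$ at $y$. As $\xi(y)\neq0$ and $P^2=P$, we conclude that $c\in\{0,1\}$.
\end{proof}

For general $x$, the cone $\Sigma_x$ contains all the weights of $R$, and these generate the character group of $\T$. Lemma \ref{rays} therefore shows that $s_1$ and $s_2$ are rational, and that they are non-negative on all weights of $R$. Choose an integer $\ell>0$ such that $\ell s_1$ and $\ell s_2$ generate one-parameter subgroups $\lambda_1$ and $\lambda_2$ of $\T$. Then $\lambda_1(t)\lambda_2(t)x=t^\ell\cdot x$.

Let $X_1$ be the fixed set of $\lambda_2$, and $X_2$ the fixed set of $\lambda_1$. The formulas
$$q_1(x):=\lim_{t\to0}\lambda_2(t)x,\qquad q_2(x):=\lim_{t\to0}\lambda_1(t)x$$
define $\T$-equivariant algebraic retractions $q_i:X\to X_i$. They identify $\OO(X_1)$ and $\OO(X_2)$ with the rings of invariants of $\lambda_2$ and $\lambda_1$, which are normal domains. Moreover $X_i^*:=X_i\setminus\{o\}$ is smooth, being the fixed set of a torus in a manifold. So each $X_i$ is a cone or the point $o$, and $X_1\cap X_2=\{o\}$.

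\begin{lem}\label{finite}
We have $q_1^{-1}(o)=X_2$ and $q_2^{-1}(o)=X_1$. The map $q:=(q_1,q_2):X\to X_1\times X_2$ is finite and surjective. Moreover $\dim X_1=a$, $\dim X_2=b$, and $TX_i^*=F_i$ along $X_i^*$.
\end{lem}

\begin{proof}
Let $x\in X^*$. The equality $q_1(x)=o$ means that $s_2$ is positive on $\Sigma_x\setminus\{0\}$. By Lemma \ref{rays}, this holds exactly when $s_1$ vanishes on every extremal ray of $\Sigma_x$, that is, when $x\in X_2$. The statement for $q_2$ is symmetric. It follows that $q^{-1}(o,o)=\{o\}$. Since $q$ respects the gradings, it is finite, and so
\begin{equation}\label{dim}
a+b=n\le\dim X_1+\dim X_2.
\end{equation}

Assume that $X_2\neq\{o\}$. The bundle $TX_2^*$ is the $\lambda_1$-invariant part of $TX^*|_{X_2^*}$, so it is preserved by $P$. On $X_2$ the field $s_1$ vanishes, hence $P\xi=\nu$ there. Lemma \ref{trace}, applied to the cone $X_2$, shows that $P$ vanishes on $TX_2^*$. Thus $TX_2^*\subset F_2$ and $\dim X_2\le b$. This bound is trivial if $X_2=\{o\}$.

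The same argument for $\Id-P$ and $-\nu$ gives $TX_1^*\subset F_1$ and $\dim X_1\le a$. By \eqref{dim}, both bounds are equalities. Finally $q$ is surjective, because $X_1\times X_2$ is irreducible of dimension $n$.
\end{proof}

\begin{lem}\label{etale}
The map $q_1$ is a submersion on $X\setminus X_2$, and $q_2$ is a submersion on $X\setminus X_1$. On $W:=X\setminus(X_1\cup X_2)$, the map $q:W\to X_1^*\times X_2^*$ is a finite unramified covering.
\end{lem}

\begin{proof}
Over $X\setminus X_2$, consider the map $\alpha_1:=dq_1|_{F_1}:F_1\to q_1^*TX_1^*$ between bundles of rank $a$. By Lemma \ref{finite} it is the identity along $X_1^*$. The set where it is not invertible is closed in $X\setminus X_2$ and $\lambda_2$-invariant. If this set contained a point $x$, it would contain $q_1(x)\in X_1^*$. So $\alpha_1$ is an isomorphism. Similarly $\alpha_2:=dq_2|_{F_2}$ is an isomorphism over $X\setminus X_1$.

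On $W=q^{-1}(X_1^*\times X_2^*)$ we can now define the holomorphic function
$$\Delta:=\det\big((\alpha_1\oplus\alpha_2)^{-1}\circ dq\big).$$
It is invariant under $\lambda_1$ and $\lambda_2$. Some compact subset of $X_1^*\times X_2^*$ meets every orbit of $\lambda_1\times\lambda_2$. The same is true in $W$, since $q$ is proper and equivariant. Hence $|\Delta|$ attains its maximum on the connected manifold $W$, and $\Delta$ is constant. This constant is not zero, because a finite surjective map is generically unramified.
\end{proof}

\subsection{The universal cover of the punctured cone}
We can now complete the proof of Theorem \ref{cone}.

\begin{proof}[Proof of Theorem \ref{cone}]
We first show that $X\cong\C^n/G$ for a finite linear group $G$ acting freely outside the origin.

If $n=2$, then $a=b=1$, and $\lambda_1\times\lambda_2$ has an open orbit in $X$ by Lemma \ref{etale}. Thus $X$ is a normal affine toric surface with a fixed point. Such a surface is the quotient of $\C^2$ by a cyclic group acting freely outside the origin.

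Assume that $n\ge3$. Exchanging the two summands if necessary, we may suppose that $b\ge2$. Fix $y\in W$, and put
$$x_i:=q_i(y),\qquad A:=q_2^{-1}(x_2),\qquad B:=q_1^{-1}(x_1).$$
By Lemma \ref{etale}, $A$ is a smooth affine variety of dimension $a$. It is preserved by $\lambda_1$, which contracts it to $x_2$. Its coordinate ring is therefore regular and positively graded, hence a polynomial ring on homogeneous generators. So $A\cong\C^a$, with origin $x_2$, and $\lambda_1$ acts linearly with positive weights. In the same way $B\cong\C^b$, with origin $x_1$ and with a linear action of $\lambda_2$. We set
$$A^*:=A\setminus\{x_2\}=A\cap W,\qquad B^*:=B\setminus\{x_1\}=B\cap W.$$

The map $p:=q_1|_A\times q_2|_B:A\times B\to X_1\times X_2$ is finite, and it is unramified on $A^*\times B^*$. Its restriction to $A^*\times\{y\}$ lifts through the covering $q:W\to X_1^*\times X_2^*$, a lift being the inclusion $A^*\subset W$. Since $B^*$ is simply connected, this lift extends to a local biholomorphism
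$$\sigma:A^*\times B^*\to W,\qquad q\circ\sigma=p,\qquad\sigma(x,y)=x\ \text{ for }x\in A^*.$$
As $q$ is proper, $\sigma$ is locally bounded near every point of $A\times B$. By Riemann's theorem it extends to a holomorphic map $\sigma:\C^n=A\times B\to X$. We still have $q\circ\sigma=p$, so $\sigma$ is finite and $\sigma^{-1}(o)=\{0\}$.

We claim that $\sigma:\C^n\setminus\{0\}\to X^*$ is unramified. Its critical set is empty or a hypersurface, and it is contained in $(A\times\{x_1\})\cup(\{x_2\}\times B)$. The first piece has codimension $b\geq2$, and the second is irreducible. It is thus enough to check that $d\sigma$ is invertible at $(x_2,y)$. At this point $d\sigma$ maps $T_{x_2}A$ identically onto $\ker dq_2$. Moreover $dq_2\circ d\sigma$ restricts on $T_yB$ to $d(q_2|_B)$, which is invertible. This proves the claim.

Hence $\C^n\setminus\{0\}$ is the universal cover of $X^*$, and the deck group $G$ is finite. Its action extends to $\C^n$, and $X=\C^n/G$ by normality. By uniqueness of lifts, the action of $\C^*$ on $A\times B$ given by $(\lambda_1(t),\lambda_2(t))$ covers the action $t^\ell\cdot$ on $X$. Since $\C^*$ is connected and $G$ is finite, the two actions commute. Thus $G$ acts by graded automorphisms of the positively graded polynomial ring $\OO(A\times B)$. Let $\mathfrak n$ be the ideal of the origin. A graded $G$-invariant complement of $\mathfrak n^2$ in $\mathfrak n$ provides coordinates in which $G$ is linear.

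Finally, in every dimension, the idempotent $P$ lifts to $\C^n\setminus\{0\}$ and extends across $0$. Its value at $0$ is a projection of rank $a$ commuting with $G$. So $G$ acts reducibly.
\end{proof}

The Kähler cone over a compact Sasakian manifold is biholomorphic to $X^*$ for some cone $X$. Indeed, the Reeb field can be deformed to a quasi-regular one without changing the complex structure of the cone \cite[Chapters 7 and 8]{bg}. We deduce:

\begin{cor}\label{gallot}
Let $C$ be the Kähler cone over a compact Sasakian manifold of dimension $2n-1\ge3$. If the holomorphic tangent bundle of $C$ is split, then $C$ is biholomorphic to $(\C^n\setminus\{0\})/G$ for a finite linear group $G$ acting freely.
\end{cor}

\section{LCK manifolds with split tangent bundle}

\subsection{Manifolds with potential}
We can now answer Problem \ref{problem}.

\begin{thm}\label{potential}
A compact LCK manifold with potential, of dimension $n\ge3$ and with split tangent bundle, is a Hopf manifold.
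\end{thm}

\begin{proof}
Write $M=X^*/\la\gamma\ra$ as in Theorem \ref{ov}. The splitting lifts to $X^*$, so $X=\C^n/G$ by Theorem \ref{cone}. The universal cover of $M$ is then $\C^n\setminus\{0\}$. A lift of $\gamma$ extends to an automorphism of $\C^n$. It is a contraction because $\C^n\to X$ is finite, and it generates a subgroup of index $|G|$ in $\pi_1(M)$.
\end{proof}

For integrable splittings, the conclusion of Beauville's conjecture fails by exactly one point.

\begin{prop}\label{point}
Let $M$ be a Hopf manifold with $TM=F_1\oplus F_2$, where $F_1$ and $F_2$ are integrable. Then $\tilde M$ is the complement of a point in a product $Y_1\times Y_2$, and $F_i$ lifts to $TY_i$.
\end{prop}

\begin{proof}
The splitting extends to an integrable splitting of $T\C^n$, invariant under a contraction $\gamma$. By the Frobenius theorem, $0$ has a neighbourhood $U=U_1\times U_2$, with $U_i$ a polydisc, in which $F_i$ is tangent to $U_i$. Replacing $\gamma$ by a power, we may assume that $\gamma(U)\subset U$. Then $\gamma|_U=\gamma_1\times\gamma_2$, where $\gamma_i:U_i\to U_i$ is an open embedding. The space $\C^n=\bigcup_k\gamma^{-k}(U)$ is the direct limit of the iterates of $\gamma:U\to U$. It is therefore the product of the direct limits $Y_i$ of the iterates of $\gamma_i$.
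\end{proof}

\subsection{Modifications and Kato manifolds}
The next lemma is an application of the partial connections defined by a splitting, cf. \cite{bea}.

\begin{lem}\label{modif}
Let $\pi:Z'\to Z$ be a proper modification of complex manifolds of dimension $n\ge2$, which is an isomorphism over the complement of a finite set. If $TZ'$ is split, then $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
Let $TZ'=F_1'\oplus F_2'$, with ranks $a$ and $b$. The splitting descends to the complement of the finite set, and it extends to a splitting $TZ=F_1\oplus F_2$. By continuity, $d\pi(F_i')\subset F_i$. Locally, the Jacobian of $\pi$ is thus a product $\delta_1\delta_2$, where $\delta_i$ is the determinant of $d\pi:F_i'\to\pi^*F_i$.

The splittings define a bigrading on holomorphic forms, which $\pi^*$ preserves. Let $\zeta$ and $\zeta'$ be local generators of the forms of bidegree $(0,b)$ on $Z$ and $Z'$, so that $\pi^*\zeta=\delta_2\zeta'$. The components of bidegree $(1,b)$ of $d\zeta$ and $d\zeta'$ can be written $\eta\wedge\zeta$ and $\eta'\wedge\zeta'$, with $\eta,\eta'$ of bidegree $(1,0)$. Differentiating the previous identity, we get
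$$V\delta_2=(\pi^*\eta-\eta')(V)\,\delta_2$$
for every local section $V$ of $F_1'$. Hence $F_1'$ is tangent to each component of $\{\delta_2=0\}$ at its general points. Symmetrically, $F_2'$ is tangent to each component of $\{\delta_1=0\}$.

Suppose that $E$ is a component of the critical hypersurface of $\pi$. It is mapped to a point, so $d\pi$ vanishes on $TE$. Assume for instance that $\delta_2$ vanishes on $E$. Then $F_1'\subset TE$, so $\delta_1$ also vanishes on $E$, and therefore $F_2'\subset TE$. This is impossible. Thus $\pi$ is a local biholomorphism. Being proper and generically injective, it is an isomorphism.
\end{proof}

A \emph{Kato manifold} is a compact complex manifold containing a global spherical shell. By \cite{kat}, it is obtained from a modification $\pi:\hat B\to B$ of the unit ball over finitely many points, together with a holomorphic embedding $\iota$ of a neighbourhood of $\bar B$ into $\hat B$. One removes $\iota(B)$ from $\hat B$ and glues the two boundary spheres by $\iota\circ\pi$. If $\pi$ is an isomorphism, the result is a Hopf manifold.

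\begin{prop}\label{kato}
A Kato manifold with split tangent bundle is a Hopf manifold.
\end{prop}

\begin{proof}
The open subset $\hat B\setminus\iota(\bar B)$ of the manifold inherits a splitting. By the theorem of Hartogs, it extends over $\iota(\bar B)$ to all of $\hat B$. Lemma \ref{modif} shows that $\pi$ is an isomorphism.
\end{proof}

\subsection{Oeljeklaus--Toma manifolds}
Let $K$ be a number field with $s\ge1$ real embeddings $\sigma_1,\dots,\sigma_s$ and one pair of complex embeddings $\sigma_{s+1},\bar\sigma_{s+1}$. Let $U$ be a subgroup of finite index in the group of totally positive units of $K$. The \emph{Oeljeklaus--Toma manifold of type $(s,1)$} associated with these data is $(\HH^s\times\C)/(\OO_K\rtimes U)$, where $\HH$ is the upper half-plane. It is compact and LCK \cite{ot}.

\begin{prop}\label{OT}
On an Oeljeklaus--Toma manifold of type $(s,1)$, the summands of any splitting lift to sums of coordinate line bundles on $\HH^s\times\C$.
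\end{prop}

\begin{proof}
The idempotent lifts to a matrix of $\OO_K$-invariant holomorphic functions on $\HH^s\times\C$. Such functions are constant \cite[Lemma 2.4]{ot}. The matrix commutes with $\operatorname{diag}(\sigma_1(u),\dots,\sigma_{s+1}(u))$ for all $u\in U$. By Dirichlet's theorem, $\log\sigma_1,\dots,\log\sigma_s$ are linearly independent on $U$, while $2\log|\sigma_{s+1}|=-\sum_{j\le s}\log\sigma_j$. The $s+1$ characters are therefore distinct, and the matrix is diagonal.
\end{proof}

The following examples show that integrability is not automatic, and that the hypotheses of Theorem \ref{cone} are needed.

\begin{ex}\label{contact}
Let $M$ be the quotient of $\C^3\setminus\{0\}$ by the contraction $(x,y,z)\mapsto(x/2,y/2,z/4)$. The subbundles $\ker(dz-x\,dy)$ and $\C\,\partial_z$ are invariant and complementary. They define a splitting of $TM$ whose first summand is a contact distribution.
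\end{ex}

\begin{ex}
A punctured neighbourhood of a Hilbert modular cusp of dimension $n\geq2$ is a quotient of a domain in $\HH^n$ by a group acting diagonally, so its tangent bundle is split. The singularity is normal and isolated, but it is not a quotient singularity. Thus the grading in Theorem \ref{cone} cannot be omitted. The singularity must also be isolated, as the product of any cone with $\C$ shows.
\end{ex}

Combining Theorem \ref{potential}, Lemma \ref{modif} and Propositions \ref{point}, \ref{kato} and \ref{OT}, we obtain the following classification.

\begin{thm}\label{final}
Let $M_0$ be a compact complex manifold of dimension $n\ge3$ which is an LCK manifold with potential, a Kato manifold, or an Oeljeklaus--Toma manifold of type $(n-1,1)$. Let $M$ be a smooth modification of $M_0$ over a finite, possibly empty, set. If $TM=F_1\oplus F_2$ is split, then $M=M_0$ and one of the following holds:
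\begin{itemize}
\item $M$ is a Hopf manifold. If $F_1$ and $F_2$ are integrable, then $\tilde M$ is the complement of a point in a product whose factors are tangent to $F_1$ and $F_2$.
\item $M$ is an Oeljeklaus--Toma manifold. Both summands are integrable, and they come from a product decomposition of $\tilde M=\HH^{n-1}\times\C$.
\end{itemize}
\end{thm}

\end{document}
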